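# Approximating Minimum Feedback Arc Sets on Surfaces of Bounded Genus within 1 + ε

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a deterministic polynomial-time approximation scheme for the minimum-weight feedback arc set problem on digraphs embedded in any fixed surface, orientable or not. The problem can be solved exactly in the plane, but the best guarantee known for genus $g \ge 1$ was the factor $O(g)$ of Sun (APPROX 2024). Our algorithm repeatedly finds a disk or an annulus in which one planar computation determines a constant fraction of an almost optimal solution.

## 1 Introduction

A *feedback arc set* of a digraph is a set of arcs that meets every directed cycle. Finding one of minimum weight is among Karp's NP-hard problems [13]. General digraphs admit an $O(\log n\log\log n)$-approximation [22, 7], and no constant factor is possible under the Unique Games Conjecture [9]. On planar digraphs, the problem can be solved in polynomial time through the theorem of Lucchesi and Younger [16, 8]. Many algorithms based on planar duality have been carried over to other surfaces, which suggests the following question.

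**(P)** *Can a minimum feedback arc set on a fixed surface be computed efficiently, at least up to an arbitrarily small relative error?*

The obstacle is that a non-separating cycle does not correspond to a cut of the dual graph. To our knowledge, the best previous result is the $O(g)$-approximation of Sun [23] for orientable genus $g$, and no approximation scheme was known even for the torus or the projective plane.

We show that a $(1+\varepsilon)$-approximation can be found in polynomial time for every fixed surface and every fixed $\varepsilon>0$, with arbitrary non-negative weights. Whether the exact problem is polynomial remains open. We first fix our formalism and collect the tools that the algorithm needs.

## 2 Topological Background and Formalism

Digraphs may have parallel arcs. Loops belong to every feedback arc set, so we assume there are none. *Paths* and *cycles* are directed and simple, and *disjoint* means vertex-disjoint. Until the proof of Theorem 1, the input digraph $G=(V,E)$ is unweighted, and $\operatorname{fas}(G)$ is the minimum size of a feedback arc set. Doubling every arc gives a digraph $2G$ with $\operatorname{fas}(2G)=2\operatorname{fas}(G)$.

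**Surfaces and homology.** An embedding in a fixed surface can be found in linear time [17]. After adding a crosscap, we may assume that $G$ lies on a non-orientable surface $\Sigma$ of Euler genus $g\ge1$. Its orientable double cover $\tilde\Sigma$ has an orientation-reversing deck transformation $\iota$, and $H_1(\tilde\Sigma;\mathbb Z)\cong\mathbb Z^{2g-2}$. For homology computations we make the embedding cellular with auxiliary edges, which carry no flow.

A circulation $f$ on $G$ lifts to a circulation $\tilde f$ on $\tilde\Sigma$, with homology class $[\tilde f]$. A function $p$ on the faces of $\tilde\Sigma$ has the *boundary* $\partial p(e)=p(\mathrm{left}(e))-p(\mathrm{right}(e))$. Two circulations are homologous if they differ by a boundary.

**Expanding vertices.** To pull touching cycles apart, we form the *expansion* $\hat G$. Replace each non-isolated vertex by a small disk with $2|E|$ concentric cycles of alternating direction, called *rings*. Prolong each arc at both ends by a directed *spoke* through all the rings. The rings and spokes at a vertex form its *gadget*. The original arcs are the *main arcs* of $\hat G$.

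**Lemma 1.** *(a) Let $Y\subseteq E$, and let $Z$ be a set of at most $|E|$ arcs of $\hat G$. If no cycle of $\hat G-Y-Z$ contains a main arc, then $\operatorname{fas}(G-Y)\le|Z|$.*

*(b) For each $0/1$-circulation on $G$, we can construct disjoint cycles of $\hat G$, each containing a main arc, whose main arcs form the support of the circulation.*

*Proof.* (a) Delete from $G-Y$ each arc that belongs to $Z$ or has a spoke using an arc of $Z$. Every gadget has a ring that avoids $Z$, so any remaining cycle would lift to $\hat G-Y-Z$.

(b) In a gadget, choose an incoming and an outgoing spoke that are consecutive among the used spokes not yet paired. Join them along the next deeper ring of the appropriate direction, and repeat. □

**Bands.** We use two kinds of regions, each identified with the subgraph of $\hat G$ drawn in it.

An *annulus* comes with at least two disjoint cycles, each containing a main arc, that wind around it in the same direction. Two of these cycles form its boundary.

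A *ladder* is a closed disk with two disjoint paths on its boundary, the *top wall* and the *bottom wall*. It comes with at least two disjoint paths from the top wall to the bottom wall that meet the walls only at their ends. Two of these paths complete the boundary.

Both kinds are called *bands*, and their distinguished cycles or paths are *rungs*. The rungs are ordered from left to right, and the outermost two are the *sides*. Any two rungs bound a *sub-band*. A *traversal* of a band is a path in it from one side to the other that meets the sides only at its ends.

## 3 Previous Algorithms

**Dijoins.** A *dijoin* is an arc set that meets every directed cut. Lucchesi and Younger [16] proved a min-max theorem for dijoins, and a minimum-weight dijoin can be found in polynomial time [8]. By duality, this solves the weighted planar feedback arc set problem.

It also solves the problem on an orientable surface when all cycles are separating. Give the auxiliary edges arbitrary directions and weight zero. Each cycle of the digraph is then a directed cut of the dual, and each directed cut of the dual contains a cycle or an auxiliary edge.

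**Constant factors.** The directed feedback *vertex* set problem has a $2.4$-approximation in the plane [2] and an $O(g)$-approximation for orientable genus $g$ [23]. Subdividing the arcs transfers the latter to our problem. Annuli of homotopic cycles are used in the packing algorithms of [11, 20]. We need the following fact.

**(F1)** Disjoint non-contractible simple closed curves on a surface of Euler genus $g\ge2$ fall into at most $3g$ homotopy classes, ignoring direction [18, Sec. 4.2]. Two or more such curves in one class lie in an annulus bounded by two of them [6].

**Circulations and lattice points.** The next two facts follow from total unimodularity and linear programming duality. The first underlies the flow algorithms of Chambers, Erickson, and Nayyeri [5].

**(F2)** On an orientable surface, an integer homology class that contains a circulation with values in $[0,1]$ also contains a $0/1$-circulation. One is found by solving difference constraints for a function on the faces.

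**(F3)** Let $\psi$ be a linear form with an integer coefficient for each arc. Its maximum $\mu$ over circulations $0\le f\le1$ is attained by a $0/1$-circulation. The support of an integral dual optimum is a set of at most $\mu$ arcs meeting every cycle with $\psi>0$.

We also use Khinchine's flatness theorem [12].

**(F4)** If a convex body in dimension $d$ misses a translate of a full-rank lattice, then some non-zero linear form that is integral on the lattice varies by at most $\omega_d=O(d^2)$ over the body.

**Enumerating crossing patterns.** The shortest-cycle algorithms of Cabello and Mohar [3] and Kutz [14] use known curves that the unknown optimum crosses only a few times. Kutz enumerates the crossing patterns and solves a planar problem for each; see also [4]. We use this technique with rungs as the curves. The bound on the number of crossings will come from averaging.

## 4 Our Algorithm for Feedback Arc Sets

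The algorithm alternates between two steps. The first either finishes the computation or finds an annulus with many rungs. The second extracts part of a solution from that annulus.

**Finding an annulus.**

**Lemma 2.** *There is a number $\beta=g^{O(1)}$ such that, given $G$ and $m\ge2$, we can find in polynomial time either an annulus with $m$ rungs in the expansion of $2G$, or a feedback arc set of $G$ of size at most $\operatorname{fas}(G)+\beta m$.*

*Proof.* Let $k=12(g+1)m$, and fix a point $z$ of $\Sigma$ away from the graph. To obtain the annulus, it suffices to find, through Lemma 1(b), $k/2$ disjoint cycles that are non-contractible in $\Sigma-z$. Indeed, put a crosscap at $z$ and apply (F1). Then $2m$ of the cycles lie in an annulus, and $m$ of those have the same direction.

Consider the polytope
$$K=\{[\tilde f]: f\text{ is a circulation on }G,\ 0\le f\le1\}.$$
We use signed crossings with $2g-2$ simple dual cycles as coordinates. These are bounded by $2|E|$, so the integer points of $K$ can be listed by linear programming.

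*Step 1.* Suppose that $kh\in K$ for an integer class $h\ne0$. By (F2), this class contains a $0/1$-circulation $f'$ on the lift of $G$. Since $\iota$ fixes $h$, the circulation $f'+\iota f'$ has class $2kh$. It is the lift of a $0/1$-circulation on $2G$, which Lemma 1(b) turns into disjoint cycles.

Consider the graph whose vertices are the regions between the preimages of these cycles, with an edge across each preimage curve. As $2kh\neq0$, some circuit of this graph has non-zero signed crossing number. This number is a multiple of $2k$, and the circuit crosses each curve at most once. Thus at least $2k$ of the curves are non-separating, and at least $k$ of our cycles are non-contractible.

*Step 2.* Otherwise, suppose $K\ne\{0\}$. The span of $K$ is generated by the classes of lifted cycles, so its integer points form a full-rank lattice $\Lambda$ in it. For a basis vector $e$ of $\Lambda$, the body $K$ misses $ke+2k\Lambda$. By (F4), some non-zero form $\varphi$, integral on $\Lambda$, varies by at most $2k\omega$ over $K$, where $\omega=\max_{d\le2g}\omega_d$. We find $\varphi$ by trying its values on a maximal independent set of integer points of $K$, and extend it to an integer form on $H_1(\tilde\Sigma;\mathbb Z)$.

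Apply (F3) to $f\mapsto\pm\varphi([\tilde f])$ and delete the resulting arcs, at most $2k\omega$ in all. Now $\varphi$ vanishes on all cycles, so $K$ shrinks and loses a dimension. After at most $2g$ repetitions, $K=\{0\}$.

*Step 3.* Every circulation now satisfies $\tilde f=\partial p_f$ for some $p_f$. Let $z',z''$ be the lifts of $z$, and put $\psi(f)=p_f(z')-p_f(z'')$. This is the signed flow across a fixed dual path, so (F3) applies.

If some $0/1$-circulation has $|\psi|>k$, turn it into disjoint cycles. Each cycle lifts to at most two simple curves and so contributes at most $2$ to $|\psi|$. Cycles contractible in $\Sigma-z$ contribute nothing. Hence we obtain the annulus. Otherwise, we delete at most $2k$ arcs so that $\psi$ vanishes on every cycle.

Each remaining cycle $C$ lifts to two separating cycles. For if not, its preimage splits $\tilde\Sigma$ into exactly two regions. Since $\iota$ reverses orientation, $p_C+p_C\circ\iota$ is constant. Thus $\iota$ exchanges the regions and $\psi(C)=\pm1$, a contradiction.

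Each strong component therefore lifts to two disjoint copies of itself in which all cycles are separating. A dijoin computation solves such a copy exactly. We return these solutions together with the at most $(4g\omega+2)k$ deleted arcs. □

**Extracting part of a solution.** The second step is the heart of the algorithm.

**Lemma 3.** *For every integer $c\ge1$ and every $0<\varepsilon\le1/2$ there are $\gamma>0$ and $m_0$ with the following property. Given an annulus in $\hat G$ with $m\ge m_0$ rungs, we can list subsets of $E$ in polynomial time so that, if $\operatorname{fas}(G)\le cm$, some listed set $Y$ and some $s\ge\gamma m$ satisfy*
$$|Y|\le s\qquad\text{and}\qquad \operatorname{fas}(G-Y)\le\operatorname{fas}(G)-(1-\varepsilon)s. \tag{1}$$

The proof takes up most of this section. We use the constants
$$\kappa=2c+1,\quad q=\lceil650\kappa/\varepsilon\rceil,\quad M=10q^5,\quad B=2M+5,\quad \eta=1/(20B^2).$$

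For the analysis, fix a minimum feedback arc set $X$ and a topological numbering $1,\dots,|V|$ of $G-X$. The *level* of a vertex of $\hat G$ is the number of its gadget. A walk is *clean* if it avoids $X$. Along a clean walk, the level is constant on gadget arcs and increases strictly on main arcs.

**Cheap barriers.** We need a maximum flow across a ladder that runs as low as possible. It is obtained from dual distances, as in Hassin's algorithm [10].

**Lemma 4.** *Let $U$ be a set of vertices on the left side of a ladder $S$. We can compute arc-disjoint paths $P_1,\dots,P_k$ in $S$ from $U$ to the right side such that:*

*(a) some $k$ arcs meet every path in $S$ from $U$ to the right side;*

*(b) for each vertex $u$ of $P_i$ on an inner rung $\sigma$, there is a set of fewer than $i$ arcs, the **barrier at $u$**, with the following property. Let a path in $S$ start in $U$ or on the top wall left of $\sigma$, and end on the right side or on the top wall right of $\sigma$. If it avoids the barrier, then it meets the part of $\sigma$ from the top wall to $u$.*

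*Proof.* Assume $U\neq\emptyset$ and draw $S$ on the sphere. Add a vertex $v^-$ with arcs to $U$, a vertex $v^+$ with arcs from the right side, and a curve from $v^+$ to $v^-$. This curve separates a top face, on its left, from a bottom face.

Crossing an arc from its left to its right is free. The opposite crossing costs $1$ for arcs of $S$ and $\infty$ for the new arcs. The added curve may not be crossed. Let $d$ be the distance from the bottom face, and let $k$ be its value at the top face. A shortest dual path to the top face gives (a).

Every arc $e$ has $d(\mathrm{right}(e))\le d(\mathrm{left}(e))$, with difference at most $1$ for arcs of $S$. For $1\le i\le k$, the arcs with $d(\mathrm{right}(e))<i\le d(\mathrm{left}(e))$ form a unit flow from $v^-$ to $v^+$. Take $P_i$ from this flow. No arc of $S$ is used for two values of $i$.

For (b), note that $u$ is incident with a face of distance less than $i$. A shortest dual path to that face avoids the top face. Let the barrier be the set of arcs it pays for. Continue the dual path to $u$, up $\sigma$, through the top face, and across the added curve, to get a closed curve $\Gamma$.

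Take a path as in (b) that misses the stated part of $\sigma$. Join its ends to $v^-$ and $v^+$, by new arcs or within the top face on the appropriate side of $\Gamma$, and close it with the added curve. Closed curves on the sphere have signed intersection number zero. Since $\Gamma$ crosses the added curve from left to right, it crosses some other arc of this closed curve from right to left. That arc belongs to the barrier. □

Mirroring gives the lemma for leftward paths. Reversing all arcs and exchanging the walls gives *lower* versions, for paths that end in $U$. We call the two original versions *upper*.

**Balanced bands.** Call a vertex set on a rung *simple* if it is a union of at most $2\kappa+1$ subpaths. If a rung has at most $2\kappa$ arcs of $X$, then its vertices above any given level form a simple set, and so do those below it.

Given a band $R$, consider each sub-band and each simple set $U$ on one of its sides. Compute maximum families of arc-disjoint paths from $U$ to the opposite side, and from the opposite side to $U$. In a ladder, use the upper and lower versions of Lemma 4 for this. Call all subpaths of these paths *listed*. The *children* of $R$ are the following bands.

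- Every sub-band $S$ is a child.
- If $R$ is a ladder and $F$ is a listed traversal of $S$ that misses the bottom wall, then the part of $S$ below $F$ is a child. Each rung is shortened to start at its last vertex on $F$. Symmetrically, we take the part above a listed traversal that misses the top wall.
- If $R$ is an annulus, two disjoint listed traversals $F,F'$ split $S$ into two disks. In one of them the sides run from $F$ to $F'$, and every rung has a subpath crossing it from $F$ to $F'$. This disk, with one such subpath per rung, is a ladder and a child.

There are polynomially many children, and they are computed without knowing $X$.

Every annulus is called *admissible*. A ladder is admissible if its walls are clean and, for some threshold $\lambda$, the top wall has levels at least $\lambda$ and the bottom wall has levels below $\lambda$. Every rung of an admissible band contains an arc of $X$.

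Let $m(R)$ be the number of rungs of $R$. Its *weight* $w(R)$ is the number of arcs of $X$ in $R$, with those on rungs counted twice. Its *density* is $\rho=w(R)/m(R)$. Put $r=\lfloor m(R)/B\rfloor$, which will always be at least $2$.

**Definition 1.** An admissible band $R$ is *balanced* if $\rho\le\kappa$ and every admissible child with at least $r$ rungs has density at least $\rho-\eta$.

**Lemma 5.** *Let $R$ be balanced. Let $S$ be a sub-band with at least $r$ rungs that avoids the first $r$ and the last $r$ rungs of $R$. Then $w(S)\le\rho\,m(S)+r/(10B)$. Moreover, $w(S)-w(S')\le r/(10B)$ for every admissible child $S'$ of $R$ with $m(S')=m(S)$.*

*Proof.* The rungs to the left and to the right of $S$ span two admissible children disjoint from $S$. Hence
$$w(S)\le\rho\,m(R)-(\rho-\eta)\bigl(m(R)-m(S)\bigr)=(\rho-\eta)m(S)+\eta\,m(R).$$
Also $w(S')\ge(\rho-\eta)m(S)$, and $\eta\,m(R)\le2B\eta r=r/(10B)$. □

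In a balanced band, skip the first $r$ rungs and form consecutive *blocks* $0,\dots,2M+2$ of $r$ rungs each. At least $r$ rungs remain. By Lemma 5, block $2i$ contains a rung $\tau_i$ with at most $2\kappa$ arcs of $X$. Any five consecutive blocks span a sub-band of weight at most $6\kappa r$.

**Splicing in a planar solution.** A *planar instance* for a band $R'$ is a planar digraph obtained by contracting all gadget arcs of $R'$. We may also identify further vertices, *protect* arcs by giving them infinite weight, and add protected arcs. In the instances below, $X\cap R'$ is a feedback arc set of finite weight. An optimal solution $Y$ therefore avoids the protected arcs and satisfies $|Y|\le s:=|X\cap R'|$.

To prove (1), we *drop* most arcs of $X\cap R'$ from $X$ and add a few cuts and barriers. Call the resulting set $Z$. A *link* is a path in $R'-Y-Z$ that contains a dropped arc and has both ends on the boundary of $R'$. Its *prefix* precedes the first dropped arc, and its *suffix* follows the last. Both are clean.

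**Lemma 6.** *If $|Z\cap R'|\le\varepsilon s$ and every link ends at a strictly higher level than it starts, then (1) holds.*

*Proof.* Suppose a cycle of $\hat G-Y-Z$ contains a main arc. By the choice of $Y$, it does not lie within $R'$. It therefore decomposes into links and clean paths. The level does not decrease over any of these parts and increases over at least one, which is impossible. Now apply Lemma 1(a), with $|Z|\le|X|-(1-\varepsilon)s$. □

**The annulus case.** For an annulus, the planar instance identifies, on each side, the vertices of at most one chosen gadget. This preserves planarity, because each side bounds a face.

**Lemma 7.** *Let $R$ be a balanced annulus. Either some child is an admissible ladder with at least $r$ rungs and density at most $\rho+1$, or a planar instance for a sub-band yields (1) with $s\ge r$.*

*Proof.* For $1\le j\le M$, let *strip $j$* be the sub-band between $\tau_{j-1}$ and $\tau_j$. Let $\alpha_j$ be the highest starting level of a clean listed traversal of this strip, or $0$ if there is none. If a clean listed traversal ends below $\alpha_j$, then the two traversals bound an admissible ladder, whose density is at most $\rho+1$ by Lemma 5. Assume this never happens.

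Consider the computed families of paths that start above level $\alpha_j$ on one side of strip $j$, or end below $\alpha_j$ on one side. None of these paths is clean. By Menger's theorem, the four families have cuts of size at most $6\kappa r$ each. To *seal* the strip, put these cuts and all its arcs of $X$ into $Z$. This costs at most $30\kappa r$ arcs and has the following effect:

> Every traversal of a sealed strip $j$ that avoids $Z$ starts at level at most $\alpha_j$ and ends at level at least $\alpha_j$.

Unless stated otherwise, $R'$ consists of all $M$ strips. We seal the two end strips of $R'$ and at most four more, and drop the other arcs of $X\cap R'$. On each side of $R'$, we identify the vertices whose level is the value $\alpha_j$ of the adjacent strip.

A link starts at a level no higher than the value of its first strip, and ends at a level no lower than the value of its last strip. Its ends cannot coincide in the planar instance, since it avoids $Y$. So a link that returns to its starting side rises strictly. For the other links there are three cases.

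1. *The $\alpha_j$ are not all equal.* Seal two adjacent strips with $\alpha_j>\alpha_{j+1}$, if such exist. No link can traverse their union rightwards. Thus a link from left to right exists only if the sequence is non-decreasing, and then $\alpha_1<\alpha_M$. Treat the other direction symmetrically.

2. *All $\alpha_j$ equal $\alpha$, and no traversal of strip $M/2$ lies within the gadget of level $\alpha$.* Seal this strip and its two neighbours. A path traversing their union would traverse the middle strip at level $\alpha$. So no link joins the two sides.

3. *All $\alpha_j$ equal $\alpha$, and such a traversal exists.* Consider its weak component in the intersection of the gadget with $R'$. If this component meets neither side, it is the whole gadget, and no link starts or ends at level $\alpha$. If it meets a side, shrink $R'$ to the strips from that side up to strip $M/2$. All boundary vertices of level $\alpha$ then coincide in the planar instance.

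In each case all links rise strictly. Finally, $s\ge m(R')\ge Mr/2$ and $|Z\cap R'|\le180\kappa r\le\varepsilon s$. □

**Preparing a ladder.** Now let $R$ be a balanced ladder with threshold $\lambda$. A vertex is *high* if its level is at least $\lambda$, and *low* otherwise. A path is high or low if it is clean and all its vertices are high or low, respectively. The planar instance will exclude links from high to low vertices. The main task is to control links whose ends are of the same kind.

For $1\le j\le M$, let *window $j$* be the sub-band between $\tau_{j-1}$ and $\tau_{j+1}$. We apply Lemma 4 to it in four *types*: upper or lower, and rightward or leftward. For an upper type, $U$ consists of the high vertices of the starting side. For a lower type, it consists of the low vertices of the final side.

A type is *open* in the window if some $P_i$ is clean. We then fix a traversal within the first such path, the *guide*. Otherwise the type is *blocked*. The barriers at vertices of a guide, and the cut of Lemma 4(a) for a blocked type, have at most $6\kappa r$ arcs each.

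The part of a window below an upper guide is an admissible child. By Lemma 5, at most $r/(10B)$ rungs have an arc of $X$ before their last vertex on this guide. (This is why the weight counts arcs on rungs twice.) The symmetric statement holds for lower guides. Block $2j+1$ meets at most eight guides, so it contains a rung $\sigma_j$ that is exceptional for none of them.

Let $\sigma_j^+$ and $\sigma_j^-$ be the maximal clean initial and final parts of $\sigma_j$. They are high and low, respectively. Upper guides meet $\sigma_j$ only in $\sigma_j^+$, and lower guides meet it only in $\sigma_j^-$.

*Gap $j$* is the sub-band between $\sigma_{j-1}$ and $\sigma_j$, which lies inside window $j$. From each guide of that window, choose a traversal $F_j$ of the gap. Its *tooth* is the part of the gap below $F_j$ for an upper type, and above $F_j$ for a lower type. By Lemma 5, a tooth contains all but at most $r/(10B)$ of the arcs of $X$ in its gap.

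To *seal* a window, put into $Z$ all its arcs of $X$, the cuts of its blocked types, and the barriers at both ends of each $F_j$. This costs at most $54\kappa r$ arcs. Lemma 4 gives:

**(S)** A high traversal of a sealed window $j$ that avoids $Z$ meets both $\sigma_{j-1}^+$ and $\sigma_j^+$, and its type is open. The same holds for low traversals, with $\sigma_{j-1}^-$ and $\sigma_j^-$.

Next we make the types uniform. Split the windows into $q$ equal consecutive groups. If some type is blocked somewhere but open throughout one group, restrict attention to that group and repeat. This happens at most four times. We obtain $\ell=qt$ consecutive windows, with $t\ge10$, such that *each type is either open in all of them or blocked somewhere in every group*. Renumber these windows $1,\dots,\ell$ and let $R'$ be their union.

**The planar instance of a ladder.** The *upper comb* consists of the top wall $T$ of $R'$ and the paths $\sigma_0^+,\dots,\sigma_\ell^+$. The *lower comb* is defined symmetrically. Protect both combs. Outside the disk, add a protected *return arc* from the last vertex of the bottom wall to the first vertex of $T$. The return arc increases the level, so $X\cap R'$ is feasible. Moreover, $R'-Y$ has no path from the upper comb to the lower comb.

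Write $x\preceq y$ if $R'$ contains a clean walk from $x$ to $y$. By mirroring, assume that $T$ runs rightwards. Let $Q_j$ be the path that follows $T$ up to $\sigma_j$ and then follows $\sigma_j^+$. We consider four pairs of a path $Q$ and a direction:
$$(Q_{\ell-7},\rightarrow),\quad(Q_{\ell-4},\rightarrow),\quad(Q_{\ell-1},\rightarrow),\quad(\sigma_1^+,\leftarrow).$$

Take a pair whose upper type is open everywhere, and let $u_j$ be the first vertex of $F_j$ for that type. Let $b_0$ be the first vertex of $Q$ with $u_j\preceq b_0$ for some $j$, if there is one. The *critical index* of the pair is the first such $j$ in the given direction: the smallest for $\rightarrow$ and the largest for $\leftarrow$. The lower comb gives up to four more critical indices in the same way.

Seal the first $2t$ windows, the last $2t$ windows, and all windows within distance four of a critical index. Drop an arc of $X$ if it lies in no sealed window and, for some gap of $R'$, lies in that gap and in all its teeth. Since $s\ge m(R')\ge\ell r$,
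$$|Z\cap R'|\le(4t+72)\cdot54\kappa r+\frac{4\ell r}{10B}\le650\kappa tr\le\varepsilon s. \tag{2}$$

**Following a link.** Consider a link from a high vertex $a$ to a vertex $b$. Its prefix is high. Either $a$ lies on $T$ or the prefix traverses an end window, so by (S) the prefix meets the upper comb. Hence the link avoids the lower comb. If $b$ were low, the suffix would meet the lower comb by the symmetric argument. So $b$ is high.

Call window $j$ *safe* if all windows of $R'$ with indices from $j-2$ to $j+2$ are sealed. Then:

**(H)** Every vertex of the link in a safe window $j$ is high.

To see this, take the maximal clean subpath of the link leading to the vertex. If it starts at $a$, we are done. Otherwise it starts at a dropped arc and traverses window $j-2$ or $j+2$. This traversal avoids the lower comb, so by (S) it is not low. It therefore ends at a high vertex.

**Lemma 8.** *Fix an upper type that is open everywhere. Let $\Pi$ be a clean subpath of the link that directly follows a dropped arc and meets the upper comb. Let $z$ be its first vertex on the upper comb or on some $F_j$ of this type. Then $u_j\preceq z$ for some gap $j$ containing $z$.*

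*Proof.* By (H) and (S), applied to windows $2$ and $\ell-1$, the path $\Pi$ cannot reach $\sigma_0$ or $\sigma_\ell$ before $z$. Any vertex before $z$ on another rung $\sigma_j$ lies below $\sigma_j^+$, and thus below the ends of both adjacent traversals. Since the dropped arc lies in a tooth, $\Pi$ stays in the teeth of this type until it reaches $z$.

So $z$ lies in the tooth of some gap $j$. This tooth meets $T$ only within $F_j$. Hence $z$ is on $F_j$, or it follows an end of $F_j$ on $\sigma_{j-1}^+$ or $\sigma_j^+$. In each case $u_j\preceq z$. □

**Lemma 9.** *Every link of $R'$ ends at a strictly higher level than it starts.*

*Proof.* Links from low to high need no argument, and links from high to low do not exist. Reversing all arcs and levels exchanges the remaining two kinds. So let both ends $a,b$ be high.

It suffices to show $a\preceq b$. Indeed, if the levels were then equal, a clean walk from $a$ to $b$ would consist of gadget arcs of $R'$. The link would be a closed walk of the planar instance avoiding $Y$.

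We first observe that $a\preceq b$ holds whenever the prefix and the suffix meet a common path $Q$ of the upper comb. The vertex of the prefix must come first on $Q$, since otherwise $Q$ and the link form a closed walk avoiding $Y$. We can thus follow the prefix, then $Q$, and then the suffix.

If $a$ or $b$ lies on the left side, then the prefix or suffix, respectively, meets $\sigma_1^+$ by (H) and (S). Among the disjoint windows $\ell-7,\ell-4,\ell-1$, choose a window $i$ containing neither $a$ nor $b$. An end that is not on the left side lies on $Q_i$ or to the right of window $i$. Either way, its prefix or suffix meets $Q_i$. So we are done unless exactly one end lies on the left side.

If that end is $a$, use the pair $(Q_i,\rightarrow)$. If it is $b$, use $(\sigma_1^+,\leftarrow)$. The words *upstream* and *downstream* will refer to the direction of this pair. The link traverses each of the safe windows $1,\dots,t$ in this direction. By (H) and (S), the upper type is open throughout the first group, and hence everywhere.

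The suffix meets the path $Q$ of the pair at some vertex $y$. Lemma 8 gives $u_j\preceq y$ for some $j$. Thus $b_0$ and the critical index $j_0$ exist, and with $u=u_{j_0}$ we have
$$u\preceq b_0\preceq y\preceq b .$$
It remains to prove $a\preceq u$.

Let $\sigma$ be the rung containing $u$. If $a$ lies on $T$ at or to the left of $\sigma$, then $a\preceq u$ along the comb. Otherwise $a$ is upstream of $\sigma$. Let $L$ be the part of the link up to its first visit to the downstream side of window $j_0$, or the whole link if there is no such visit.

We claim that $L$ contains a vertex $x$ of the upper comb with $x\preceq u$. If $L$ ends on $T$ at or to the left of $\sigma$, take its last vertex. Otherwise $L$ ends on the downstream side of the window, or on $T$ downstream of $\sigma$. A final part of $L$ then lies within the window. This part starts either on the upstream side, at a vertex that is high by (H), or at $a\in T$ upstream of $\sigma$. It avoids the barrier at $u$, so Lemma 4(b) provides $x$.

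Suppose that a dropped arc precedes $x$ on $L$, and take the last one. It lies upstream of the sealed windows around $j_0$. Apply Lemma 8 to the clean subpath from this arc to $x$. To reach window $j_0$, the subpath must traverse the safe window two steps upstream, where it meets the upper comb. So the vertex $z$ of Lemma 8 lies strictly upstream of window $j_0$. We obtain
$$u_j\preceq z\preceq x\preceq u\preceq b_0$$
for an index $j$ upstream of $j_0$, contrary to the definition of $j_0$. Hence no dropped arc precedes $x$, and $a\preceq x\preceq u$. □

**Putting the steps together.**

*Proof of Lemma 3.* Let $D=2\kappa/\eta+1$, $m_0=(2B)^{D+1}$, and $\gamma=1/m_0$. Generate all descendants of the given annulus down to depth $D$. For each of their sub-bands, enumerate the planar instances. For an annulus, choose at most one gadget per side. For a ladder, choose at most $M+1$ rungs, with an initial and a final part of each. Solve every instance and list the optimal solutions of finite weight. This takes polynomial time.

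The given annulus has density at most $2c$, and admissible bands have density at least $1$. As long as the current band is not balanced, pass to an admissible child that witnesses this. After at most $\kappa/\eta$ steps we reach a balanced annulus.

Lemma 7 now gives either (1) or an admissible ladder of density at most $\kappa$. In the latter case, at most $\kappa/\eta$ further steps lead to a balanced ladder. There (2), Lemma 9, and Lemma 6 give (1).

Each step divides the number of rungs by at most $2B$. So $r\ge2$ throughout, and at the end $s\ge r\ge\gamma m$. □

**Theorem 1.** *For every fixed surface and every fixed $\varepsilon>0$, a feedback arc set of weight at most $1+\varepsilon$ times the minimum can be found in deterministic polynomial time in any digraph on that surface with non-negative rational arc weights.*

*Proof.* It suffices to achieve the ratio $1+O(\varepsilon)$ for $\varepsilon\le1/2$.

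First let $G$ be unweighted and not acyclic. Try every value of $N=\operatorname{fas}(G)$, and put $m=\lfloor\varepsilon N/\beta\rfloor$ and $c=\lceil4\beta/\varepsilon\rceil$. By first replacing each arc with a constant number of copies, we may assume $m\ge m_0$. Then $2N\le cm$.

Let $G_0=G$. In round $i$, apply Lemma 2 to $G_i$ with parameter $2^im$. If it returns a feedback arc set, stop. Otherwise apply Lemma 3 to $2G_i$, which has $\operatorname{fas}(2G_i)\le2^{i+1}N\le c\,2^im$. Branch over the listed sets $Y_i$ and put $G_{i+1}=2G_i-Y_i$.

A solution $F$ for $G_{i+1}$ gives a solution for $G_i$ of size at most $(|F|+|Y_i|)/2$: take the arcs with both copies in $F\cup Y_i$. We return the smallest solution for $G$ found on any branch.

Put $N_i=\operatorname{fas}(G_i)/2^i$. On the branch that always satisfies (1), with values $s_i$,
$$N_i-N_{i+1}\ge(1-\varepsilon)\frac{s_i}{2^{i+1}}\ge\frac{\gamma m}{4}.$$
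This branch stops in some round $j\le2c/\gamma$, so we abandon all deeper branches. Its solution has size at most
$$\sum_{i<j}\frac{s_i}{2^{i+1}}+N_j+\beta m\le\frac{N-N_j}{1-\varepsilon}+N_j+\varepsilon N\le(1+3\varepsilon)N.$$
The depth is constant and the branching is polynomial, so the running time is polynomial.

For a weighted digraph, put all arcs of weight zero into the solution. Try every value $W$ for the largest weight in an optimum. Round the weights up to multiples of $\varepsilon W/|E|$, which raises the optimum by a factor of at most $1+\varepsilon$. In these units the optimum is at most $J=|E|\lceil|E|/\varepsilon\rceil$. Cap all weights at $3J$; a $(1+3\varepsilon)$-approximation uses no capped arc. Finally, replace each arc by as many parallel copies as its weight, run the unweighted algorithm, and select the arcs all of whose copies were chosen. □

**An application: feedback vertex sets.** An embedded digraph is *bimodal* if the incoming arcs are consecutive around each vertex. Each vertex can then be split into an arc without changing the surface. In the plane, this solves the feedback vertex set problem exactly [1]. Giving the original arcs prohibitive weights and applying Theorem 1, we obtain an approximation scheme for weighted feedback vertex sets in bimodal digraphs on every fixed surface.

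## 5 Conclusion

Minimum feedback arc sets on a fixed surface can be approximated arbitrarily well by polynomially many dijoin computations. The main remaining question is whether they can be computed exactly in polynomial time, already on the torus. The exponent of our running time is $2^{(g/\varepsilon)^{O(1)}}$, and it would also be interesting to make it independent of $\varepsilon$. For the lattice computations in Lemma 2, Lenstra's algorithm [15] could replace the enumeration, but the search through bands seems to need a new idea.

## References

[1] T. Bai, Y. Cao, M. Xiao. Feedback set problems on bounded-degree (planar) graphs. arXiv:2605.11407, 2026.

[2] P. Berman, G. Yaroslavtsev. Primal-dual approximation algorithms for node-weighted network design in planar graphs. APPROX 2012.

[3] S. Cabello, B. Mohar. Finding shortest non-separating and non-contractible cycles for topologically embedded graphs. ESA 2005.

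[4] E. Chambers, J. Erickson, A. Nayyeri. Minimum cuts and shortest homologous cycles. SoCG 2009.

[5] E. Chambers, J. Erickson, A. Nayyeri. Homology flows, cohomology cuts. *SIAM J. Comput.* 41, 2012.

[6] D. B. A. Epstein. Curves on 2-manifolds and isotopies. *Acta Math.* 115, 1966.

[7] G. Even, J. Naor, B. Schieber, M. Sudan. Approximating minimum feedback sets and multicuts in directed graphs. *Algorithmica* 20, 1998.

[8] A. Frank. How to make a digraph strongly connected. *Combinatorica* 1, 1981.

[9] V. Guruswami, R. Manokaran, P. Raghavendra. Beating the random ordering is hard: inapproximability of maximum acyclic subgraph. FOCS 2008.

[10] R. Hassin. Maximum flow in $(s,t)$ planar networks. *Inform. Process. Lett.* 13, 1981.

[11] C.-C. Huang, M. Mari, C. Mathieu, J. Vygen. Approximating maximum integral multiflows on bounded genus graphs. arXiv:2005.00575, 2020.

[12] R. Kannan, L. Lovász. Covering minima and lattice-point-free convex bodies. *Ann. of Math.* 128, 1988.

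[13] R. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, 1972.

[14] M. Kutz. Computing shortest non-trivial cycles on orientable surfaces of bounded genus in almost linear time. SoCG 2006.

[15] H. W. Lenstra. Integer programming with a fixed number of variables. *Math. Oper. Res.* 8, 1983.

[16] C. Lucchesi, D. Younger. A minimax theorem for directed graphs. *J. London Math. Soc.* 17, 1978.

[17] B. Mohar. A linear time algorithm for embedding graphs in an arbitrary surface. *SIAM J. Discrete Math.* 12, 1999.

[18] B. Mohar, C. Thomassen. *Graphs on Surfaces.* Johns Hopkins University Press, 2001.

[19] A. Schrijver. *Theory of Linear and Integer Programming.* Wiley, 1986. (Background for (F2)–(F4).)

[20] N. Schlomberg, H. Thiele, J. Vygen. Packing cycles in planar and bounded-genus graphs. arXiv:2207.00450, 2022.

[21] A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency.* Springer, 2003. (Background on dijoins, Chapter 55.)

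[22] P. Seymour. Packing directed circuits fractionally. *Combinatorica* 15, 1995.

[23] H. Sun. A constant factor approximation for directed feedback vertex set in graphs of bounded genus. APPROX 2024; arXiv:2311.01026.
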